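\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Stability Spectrum of Large-Core Scroll Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotation, translation and meander branches of a straight scroll wave, twisted or not, are obtained analytically in the limit of a large core. A matched asymptotic expansion reduces them to the roots of one explicit equation whose coefficients can be measured on a two-dimensional (2D) spiral. For untwisted scroll waves, this gives the long-wavelength behavior of the meander branches in terms of 2D drift and of the 2D meander eigenvalue. The rotation branch is found to be unstable when the inhibitor diffuses faster than the activator. Twist makes the rotation branch collide with a translation branch. For equal diffusion coefficients $D$, the collision produces a helical instability above the twist $\tau_c=0.495\,(D\omega^3)^{1/2}/c^2$, where $\omega$ is the spiral frequency and $c$ the pulse speed. The prefactor does not depend on the kinetics.
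\end{abstract}
\maketitle

A spiral wave that is stable in a thin excitable layer can be unstable as a scroll wave in a thick one. Negative filament tension \cite{keener,bhz}, three-dimensional (3D) meander \cite{am} and twist-induced ``sproing'' \cite{hlw} are the known examples. Henry and Hakim \cite{hh1,hh2} computed the spectrum of straight scroll waves numerically and located these instabilities on the branches that issue from the translation and meander modes of the spiral. They found that 2D drift accounts for the translation branches at long wavelength, and left open a 2D account of the meander branches. Later theories of the twisted spectrum use either a phenomenological ribbon model \cite{ehh} or a gradient expansion with numerically evaluated coefficients \cite{dv}. A truncated gradient expansion does not in general control an instability that begins at finite wavenumber and finite twist \cite{ehh}. Here we use a different small parameter, the inverse core radius, as was proposed at the end of Ref.~\cite{hh1}. We obtain all the dominant branches without expanding in wavenumber or twist, answer the question about meander in this limit, and find two instabilities that differ from the three above.

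We consider the medium
\begin{align}
\partial_t u&=D_u\nabla^2u+f(u,v)/\varepsilon,\label{rd1}\\
\partial_t v&=D_v\nabla^2v+g(u,v).\label{rd2}
\end{align}
As in Ref.~\cite{hh1}, a scroll wave of twist $\tau$ is steady in the variable $\phi=\theta-\omega_1t-\tau z$, and its perturbations vary as $\exp(\sigma t-ikz)$ in that frame. Plane pulses are supposed stable, and a gently curved one has normal velocity
\begin{equation}
c_n=c-D\mathcal K,\label{eik}
\end{equation}
where $\mathcal K$ is the sum of the principal curvatures. The 2D spiral has frequency $\omega$ and core radius $R\simeq c/\omega$. Our small parameter is
\begin{equation}
d=D\omega/c^2 ,
\end{equation}
which vanishes at the boundary of existence of spirals. We first use units $c=D=1$, in which $d=\omega$.

We take one result from the 2D theory of Hakim and Karma \cite{hk}. Near that boundary the wave tip relaxes quickly to a ``critical finger'', whose front lies $2\ln\xi+\mathrm{const}$ ahead of the tip at a lateral distance $\xi\gg1$. A solvability condition fixes the tip speed,
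\begin{equation}
V=1-\Delta+\gamma_nE_n+\gamma_NE_N+\gamma_q q .\label{tip}
\end{equation}
Here $\Delta>0$ measures the distance to the boundary. The weak field $\bm E$ adds $-D_u\bm E\cdot\nabla u$ and $-D_v\bm E\cdot\nabla v$ to Eqs.~(\ref{rd1},\ref{rd2}), and $V$ is measured in the frame moving at velocity $D\bm E$. The unit vector $\bm n$ points along the tip motion, and $\bm N$ points along the front, away from the core. The last term describes the refractory tail, $q$ being the outward displacement of the tip since its previous passage. It is exponentially small unless recovery is very slow. For $D_u=D_v$ the field is a pure advection, so that $\gamma_n=\gamma_N=0$.

This description of the tip is derived in Ref.~\cite{hk} for thin interfaces and $D_v=0$, and is argued there to hold more generally. For other media, including those with $D_u=D_v$, it is our hypothesis. The reduction that follows is a matched expansion with estimated remainders, not a convergence proof.

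In 3D the tips form a curve, the edge of the wave, with arclength $s$, tangent $\bm T$ and curvature vector $\bm\kappa$. We follow points that move normally to the edge, with velocity $\bm U$. The frame $(\bm N,\bm n,\bm T)$ turns about $\bm T$ at the rates
\[
w=\bm n\cdot\partial_s\bm N,\qquad \Omega=\bm n\cdot\partial_t\bm N,
\]
and we write $\bm B=\partial_t\bm T$. Relative to the edge, the front lies at $\xi\bm N+h(\xi,s,t)\bm n$. Its tangent vectors are $\bm N+h_\xi\bm n$ and
\[
(1-\kappa_N\xi-\kappa_nh)\bm T-wh\bm N+(w\xi+h_s)\bm n .
\]
With $G^2=1+h_\xi^2$, its normal velocity and curvature are
\begin{align*}
Gc_n&=h_t+U_n-U_Nh_\xi+\Omega(\xi+hh_\xi),\\
-G\mathcal K&=h_{\xi\xi}/G^2+h_{ss}+\kappa_n-\kappa_Nh_\xi+w_s(\xi+hh_\xi),
\end{align*}
up to terms quadratic in $\bm\kappa,w,\bm B,h_s$ and their $s$-derivatives, which are estimated below. Thus Eq.~(\ref{eik}) involves the edge only through $\bm U-\bm\kappa$ and $\tilde\Omega=\Omega-w_s$. In the tip region the curvature acts as a field $\bm E=\bm\kappa$ \cite{hk}. Hence $\bm U=V\bm n+\bm\kappa$, with $V$ given by Eq.~(\ref{tip}).

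The turning rate $\tilde\Omega$ is selected in a layer of width $\ell=(2/\omega)^{1/3}$, where $h_\xi\sim1/\ell$ is small and
\begin{equation}
h_t+V-1+\tilde\Omega\xi=\tfrac12h_\xi^2+h_{\xi\xi}+h_{ss}.\label{layer}
\end{equation}
Set $\Phi=e^{h/2}$ and $x=\xi/\ell$. Matching to the finger requires that $\Phi$ vanish at $x=0$ with a fixed slope. Matching to the outgoing wave requires $\Phi\to0$ at large $x$. The steady solution is $\Phi_0=\mathrm{Ai}(x-\lambda)$, where $-\lambda=-2.338$ is the first zero of the Airy function. This gives $\Delta=2\lambda/\ell^2=2.946\,\omega^{2/3}$, the law of Ref.~\cite{hk}.

The relaxation of this layer in 2D is discussed in Ref.~\cite{hk}. We need its response to a perturbation for which $\partial_t-\partial_s^2=\zeta/\ell^2$. The linearized equation is
\[
(\zeta-\partial_x^2-\lambda+x)\,\delta\Phi
=-\Big(\frac{\lambda\,\delta V}{\Delta}+x\,\frac{\delta\tilde\Omega}{\omega}\Big)\Phi_0 .
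\]
Substitution shows that its decaying solution with $\delta\Phi(0)=0$ is
\begin{align*}
\delta\Phi={}&-\frac{\lambda\,\delta V}{\Delta\,\zeta}\Phi_0
-\frac{\delta\tilde\Omega}{\omega}\Big\{\Big(\frac x\zeta+\frac2{\zeta^3}\Big)\Phi_0\\
&+\frac2{\zeta^2}\Big[\Phi_0'-\Phi_0'(0)\frac{\mathrm{Ai}(x+\zeta-\lambda)}{\mathrm{Ai}(\zeta-\lambda)}\Big]\Big\}.
\end{align*}
The remaining condition $\delta\Phi'(0)=0$ gives
\begin{gather}
\frac{\delta\tilde\Omega}{\omega}=-\frac{3\,\delta V}{2\Delta}H(\zeta),\label{resp}\\
\frac1H=\frac3{\lambda\zeta}\Big[\frac1\zeta-\frac{\mathrm{Ai}'(\zeta-\lambda)}{\mathrm{Ai}(\zeta-\lambda)}\Big]
=\frac3\lambda\sum_j\frac1{e_j(\zeta+e_j)} .\nonumber
\end{gather}
The sum follows from the Hadamard product of $\mathrm{Ai}$, whose other zeros are $-\lambda-e_j$ with $e_j>1.74$. It has a nonzero imaginary part off the real axis and is positive for $\zeta>-1.74$. The free modes of the layer, which are the poles of $H$, therefore decay at rates larger than $1.74/\ell^2\gg\omega$. The Taylor series of $\mathrm{Ai}$ gives $H=1+3\zeta/(4\lambda)+O(\zeta^2)$, so that $H=1+O(\omega^{1/3})$ for $|\sigma|,k^2\lesssim\omega$.

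We now estimate the quadratic terms, for $|\sigma|,|w|,k^2\lesssim\omega$ and $|wk|\lesssim\omega^2$. A forcing $F$ in Eq.~(\ref{layer}) changes $\Omega$ by $\int F\Phi_0^2/\int\xi\Phi_0^2=O(F/\ell)$. The largest omitted terms have the forms $\xi^2w^2$, $\xi^2wB$, $\xi\kappa^2$, $\xi^2w\kappa_s$ and $\xi^2\kappa w_s$. In the steady state $B\sim w$ and $\kappa\sim w^2/\omega$, so they change $\Omega$ by a relative amount $\omega\ell\sim\omega^{2/3}$. For a displacement of amplitude $\mathcal A$, put $\bar k=|k|+\omega$. Then $\delta w,\delta B\sim\omega\bar k\mathcal A$ and $\delta\kappa\sim\bar k^2\mathcal A$. Each of the five terms varies by $O(\ell^2\omega^3\mathcal A)$ and changes $\Omega$ by $O(\ell\omega^3\mathcal A)$. The terms retained below are of order $\omega^2\mathcal A$, so the relative error is again $\omega^{2/3}$. In the tip region, Eq.~(\ref{tip}) omits terms of order $\Omega$ and $w_s$, and quadratic terms. By Eq.~(\ref{resp}) they enter $\Omega$ with a factor $\omega^{1/3}$.

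From now on we measure time in units of $1/\omega$ and length in units of $c/\omega$. Equations (\ref{tip},\ref{resp}) give the law of motion of the edge,
\begin{align}
\bm U&=\bm n+d\,\bm\kappa,\nonumber\\
\Omega&=1+d\,w_s+\beta\kappa_n-\alpha\kappa_N-mq .\label{edge}
\end{align}
Here $\beta=-\eta\gamma_n$ and $\alpha=\eta\gamma_N$, with
\[
\eta=3(4d)^{1/3}/(4\lambda)=0.509\,d^{1/3}.
\]
The constant $m\propto\gamma_q$ is the strength of the tail after one period. It is called $mF'(0)$ in Ref.~\cite{hk}, and is finite for an interface of nonzero thickness. Although $d$, $\alpha$ and $\beta$ are small, they matter at short wavelengths. We work in the range
\begin{equation}
|w|,\ |wk|,\ dk^2,\ |\alpha|k^2,\ |\beta|k^2\lesssim1 .\label{range}
\end{equation}

The edge of a steady scroll wave is a helix $\theta=\omega_1t+\tau z$ of radius $\rho$. It makes an angle $\chi$ with the axis, where $\tan\chi=\rho\tau$. At leading order $\bm N=\bm e_r$ and $\bm n=\cos\chi\,\bm e_\theta-\sin\chi\,\bm e_z$. Unit normal speed means $\omega_1\rho\cos\chi=1$, and then $\Omega=\cos^2\chi/\rho$ and $w=\sin\chi\cos\chi/\rho$. The condition $\Omega=1$ gives $w=\tan\chi$, $\bm\kappa=-w^2\bm N$ and
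\begin{equation}
\tau=w(1+w^2),\quad \rho=\frac1{1+w^2},\quad \omega_1=(1+w^2)^{3/2}.\label{steady}
\end{equation}

To linearize, we represent normal vectors by complex numbers, $\bm N\to1$ and $\bm n\to i$. The normal parts of their derivatives are given by $\partial_s+iw$ and $\partial_t+i\Omega$, and the helix has $U=i$ and $B=-w$. Displace the edge by $W=r+ia$ and turn its frame by $\psi$ about $\bm T$. The tangent tilts by $\Theta=(\partial_s+iw)W$. A displaced point slides along the edge at the speed
\[
v_T=\mathrm{Re}(U^*\Theta)-\mathrm{Re}(W^*B)=a_s+2wr .
\]
The velocity in the new frame, and the turning rate along normal trajectories, therefore vary by
\begin{align*}
\delta U&=(\partial_t+i)W-i\psi U=r_t-a+\psi+i(a_t+r),\\
\delta\Omega&=\psi_t+\mathrm{Im}(B^*\Theta)-wv_T=\psi_t-2wa_s-3w^2r .
\end{align*}
In the same way,
\begin{align*}
\delta\kappa&=(\partial_s+iw)\Theta+\mathrm{Re}(\kappa^*W)\kappa-i\psi\kappa,\\
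\delta w&=\psi_s+\mathrm{Re}(\kappa^*W)w+\mathrm{Im}(\kappa^*\Theta).
\end{align*}
In the range (\ref{range}), $\delta\kappa=W_{ss}$ and $\delta w_s=\psi_{ss}$ up to terms with bounded coefficients. These terms are negligible because Eq.~(\ref{edge}) multiplies them by $d$, $\alpha$ or $\beta$.

A point of the helix has height $z=s\cos\chi-t\sin\chi$. For the mode $\exp(\sigma t-ikz)$ we thus have $\partial_s=-ik\cos\chi$ and $\partial_t=\sigma+ip$, where
\[
p=k\sin\chi=kw/\sqrt{1+w^2}.
\]
The previous passage took place one period earlier at the same height, so $mq=Mr$ with $M=m(1-e^{-2\pi\sigma/\omega_1})$. In the small terms, $k^2\cos^2\chi=k^2-p^2$ can be replaced by $k^2$. With
\[
S=\sigma+ip+dk^2,
\]
the linearization of Eq.~(\ref{edge}) reads
\begin{gather}
Sr=a-\psi,\qquad Sa=-r,\nonumber\\
S\psi=(3w^2+\alpha k^2-M)\,r-(2ip+\beta k^2)\,a .\label{lin}
\end{gather}
The omitted coefficients are $O(d^{1/3})$. Eliminating $r=-Sa$ and $\psi=(1+S^2)a$ yields our main result,
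\begin{equation}
S^3+\big(1+3w^2+\alpha k^2-M\big)S+\beta k^2+2ip=0 .\label{main}
\end{equation}

Four exact properties of Eqs.~(\ref{rd1},\ref{rd2}) test this equation at finite twist. The first three concern $k=O(1)$, where $d$, $\alpha$ and $\beta$ drop out.\\
-- The existence of scroll waves of neighboring twist requires $\sigma\simeq-ik\,\partial_\tau\omega_1$ on the rotation branch. Equation (\ref{main}) gives $\sigma\simeq-3ikw\sqrt{1+w^2}/(1+3w^2)$, in agreement with Eq.~(\ref{steady}).\\
-- Translation invariance requires $\sigma=i\omega_1$ at $k=-\tau$ \cite{hh1}. There $M=0$, $p=-w^2\sqrt{1+w^2}$ and $S=i\sqrt{1+w^2}$, which solves Eq.~(\ref{main}).\\
-- Invariance under a tilt of the axis requires $\partial_k\sigma=0$ at that point \cite{hh2}. This follows from Eq.~(\ref{main}) because $3S^2+1+3w^2=-2$ there.\\
-- For $D_u=D_v$, the linearized operator shows that $\sigma+dk^2$ depends only on $\tau^2$ and $\tau k$. The same is true of Eq.~(\ref{main}) with $\alpha=\beta=m=0$.

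We now describe the spectrum, starting with untwisted scroll waves. At $k=0$ the eigenvalues are the zeros of
\[
Q(\sigma)=\sigma\,[\sigma^2+1-m(1-e^{-2\pi\sigma})].
\]
They include the rotation mode $0$, the translation modes $\pm i$ and the meander modes $\sigma_m,\sigma_m^*$. The latter become unstable at $m=3/8$, where $\sigma_m=i/2$ \cite{hk}. We write the corresponding branches as $\sigma(0)+Ck^2$, with coefficients $C_r$, $C_t$ and $C_m$. It is known that $C_t=-\alpha_\parallel+i\alpha_\perp$, where $\alpha_\parallel$ and $\alpha_\perp$ are the coefficients of 2D drift along and across a field \cite{hh1,hh2}.

Consider first the singly diffusive medium of Ref.~\cite{hh1}, for which $d$ is negligible beside $\alpha$ and $\beta$. A simple zero $\sigma_0$ of $Q$ then has $C=-(\beta+\alpha\sigma_0)/Q'(\sigma_0)$. This gives $C_r=-\beta$ and
\begin{gather}
\beta+i\alpha=2(1+i\pi m)(-\alpha_\parallel+i\alpha_\perp),\label{ab}\\
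C_m=-\frac{\beta+\alpha\sigma_m}{2\sigma_m(\sigma_m-\pi m\,e^{-2\pi\sigma_m})} .\label{cm}
\end{gather}
Since $m=(1+\sigma_m^2)/(1-e^{-2\pi\sigma_m})$, the meander branch is determined by the 2D drift coefficients and the 2D meander eigenvalue. At the meander threshold, with $\Lambda=3\pi/8$, Eq.~(\ref{cm}) becomes $C_m=(2\beta+i\alpha)/(1-2i\Lambda)$, so that
\begin{equation}
\mathrm{Re}\,C_m=\frac{4[(\Lambda^2-1)\alpha_\parallel-2\Lambda\alpha_\perp]}{1+4\Lambda^2}.\label{cmth}
\end{equation}
Because $\Lambda>1$, negative tension ($\alpha_\parallel<0$) together with $\alpha_\perp\geq0$ forces the meander branch to be stabilized. The case in which both branches are destabilized, which was not observed in Ref.~\cite{hh1}, occurs at this threshold only if $\alpha_\perp<0.165\,\alpha_\parallel<0$. All values of $\alpha_\perp$ reported there are positive.

For the rest of the untwisted analysis we take $m=0$ and allow any $D_v$. Then
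\begin{equation}
C_r=-d-\beta,\qquad C_t=-d+(\beta+i\alpha)/2 .\label{crt}
\end{equation}
Long waves are damped on both branches only if $-d<\beta<2d$. When $|\beta|\gg d$ one has $C_r\simeq-2\,\mathrm{Re}\,C_t$, and one of the two branches is necessarily unstable.

The sign of $\beta$ follows from an exact identity, analogous to one known for plane pulses \cite{zmm}. Multiply $\partial_tv$ in Eq.~(\ref{rd2}) by a factor $t_v$, and let $J=\partial\ln\omega/\partial t_v$ at $t_v=1$. Let $(\tilde u,\tilde v)$ be the adjoint rotation mode of the spiral $(u_0,v_0)$, normalized by $\langle\tilde u,\partial_\phi u_0\rangle+\langle\tilde v,\partial_\phi v_0\rangle=1$. Differentiating the steady equations with respect to $t_v$ and projecting on this mode gives $\langle\tilde v,\partial_\phi v_0\rangle=-J$. First-order perturbation theory in $k^2$ then gives, in the original units,
\begin{equation}
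-C_r=D_u+(D_u-D_v)J .\label{ident}
\end{equation}
Since $\omega\propto\Delta^{3/2}$, we have $J\simeq(3/2\Delta)\,\partial\Delta/\partial t_v$. Suppose that slowing the inhibitor makes the medium more excitable, $\partial\Delta/\partial t_v>0$, as it does in Ref.~\cite{hk}. Then $J\to+\infty$ as $R^{2/3}$, and $\beta/d\simeq(D_u-D_v)J/D$. There are three cases.\\
-- For $D_u-D_v>2D/J$, the translation branches are unstable. This is the negative tension found for $D_v=0$ in Ref.~\cite{hk}.\\
-- For $D_v-D_u>D/J$, the tension is positive but the rotation branch is unstable. The straight scroll wave twists spontaneously, with alternating sign along its axis.\\
-- Between these values, in a window of width proportional to $R^{-2/3}$ around equal diffusion, all long waves are damped.

The end of the negative-tension band can also be calculated. For $\alpha,\beta>0$ of order $d^{1/3}$, Eq.~(\ref{main}) gives a growth rate that saturates at $\beta/(2\alpha)$ when $\alpha k^2\gg1$. It is cut off by the lag of the layer, $H\simeq1+\eta S$. Without twist the quadratic terms have no linear part, so we can go beyond the range (\ref{range}) as long as $|\eta S|\ll1$:
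\[
S^3+S+k^2(\beta+\alpha S)(1+\eta S)=0 .
\]
The Routh--Hurwitz condition for stability is $\eta\alpha(1+\alpha k^2+\eta\beta k^2)>\beta$. The band therefore ends at
\begin{equation}
k_{\max}\simeq\sqrt{\beta/\eta}\,/\alpha ,\label{kmax}
\end{equation}
where $|\eta S|\sim d^{1/6}$ is indeed small. The neglected $dk^2$ and the variation of $V$ in $\bm U$ give relative corrections $O(d^{1/3})$ there. In the original units, the least thickness $\pi/k_{\max}$ at which a layer with no-flux faces is unstable grows as $R^{2/3}$.

We turn to twisted scroll waves. For small twist, Eq.~(\ref{main}) shifts the meander eigenvalue by $-2i\tau k(1+\sigma_m^2)/Q'(\sigma_m)$. The real part of this shift is opposite for the two meander branches, so twist splits them, as seen in Ref.~\cite{hh1}.

For $m=0$ the stability problem can be solved completely. Let $A=1+3w^2+\alpha k^2$. For any $y>0$, put $S=y+i\nu$ and
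\[
\nu_0^2=\tfrac13\,(y^2+A+\beta k^2/y).
\]
The left side of Eq.~(\ref{main}) is $X+iY$, with
\[
X=3y(\nu_0^2-\nu^2),\qquad Y=\nu(3y^2+A-\nu^2)+2p .
\]
By the Hermite--Biehler theorem \cite{levin}, all roots lie strictly on one side of the line $\mathrm{Re}\,S=y$ if and only if the zeros of $X$ and $Y$ are real, simple and interlacing. The roots sum to zero, so that side can only be the left one. Interlacing means $\nu_0>0$ and $Y(-\nu_0)<0<Y(\nu_0)$. Hence all roots have $\mathrm{Re}\,S<y$ if and only if
\begin{equation}
\nu_0^2>0,\qquad 2|p|<\nu_0\,(3y^2+A-\nu_0^2).\label{crit}
\end{equation}
Setting $y=dk^2$ gives the necessary and sufficient condition for stability at wavenumber $k$. For $w^2\ll1$, twist enters only through $|p|\simeq|\tau k|$. Since Eq.~(\ref{crit}) holds for every $y$, increasing the twist then never lowers the largest growth rate at any $k$. This is the trend observed in Ref.~\cite{hh1}.

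For equal diffusion no coefficient remains to be measured. The roots $S$ are imaginary for $27p^2\leq(1+3w^2)^3$, and all three branches then have $\mathrm{Re}\,\sigma=-dk^2$. At equality the rotation root meets a translation root. Beyond it they acquire real parts $\pm\Gamma$. For $w^2\ll1$, equality in Eq.~(\ref{crit}) gives
\begin{equation}
27\,\tau^2k^2=(1+\Gamma^2)(1+4\Gamma^2)^2 .
\end{equation}
The largest growth rate is therefore
\begin{equation}
\mathrm{Re}\,\sigma=\Gamma-\frac{d}{27\tau^2}(1+\Gamma^2)(1+4\Gamma^2)^2 .\label{growth}
\end{equation}
This is a strictly concave function of $\Gamma$ with positive slope at $\Gamma=0$. Besides the neutral peaks at the symmetry modes, the growth rate thus has exactly one secondary peak for each sign of $k$. It is positive when
\[
\frac{\tau^2}{d}>\min_{\Gamma>0}\frac{(1+\Gamma^2)(1+4\Gamma^2)^2}{27\,\Gamma}.
\]
The minimum is reached where $20\Gamma^4+13\Gamma^2=1$, that is at $\Gamma^2=(\sqrt{249}-13)/40$, and equals $0.2454$. At threshold $dk^2=\Gamma=0.2636$. In the original units,
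\begin{equation}
\tau_c=0.495\,\frac{\sqrt{D\omega^3}}{c^2},\qquad
k_c=0.513\sqrt{\frac\omega D}.\label{thr}
\end{equation}
These values lie in the range (\ref{range}) and have $w^2\sim d$, as assumed. Their relative error is $O(d^{1/3})$. The omitted terms do not destabilize the neutral peaks first. Symmetry gives $\mathrm{Re}\,\sigma$ a double zero there, so the corrections are $O(d^{1/3})(\delta p)^2$, against a damping $(d/\tau^2)(\delta p)^2$.

For $\tau>0$ and $k=-k_c$, the critical mode has $p=-0.254$, $S=0.264+0.597i$ and $\sigma=0.851i$. By Eq.~(\ref{lin}), its displacement in the laboratory frame is proportional to
\[
\big[(i-S)e^{\sigma t-ikz}+(i-S^*)e^{\sigma^*t+ikz}\big]e^{i(t+\tau z)} .
\]
The second term is larger by a factor $3.4$. It is a helix that precesses at $0.149\,\omega$ and winds in the sense opposite to the twist. The mechanism is a resonance. Modulations of the twist travel along the axis at the speed $\partial_\tau\omega_1$, and they excite a translation mode when their frequency approaches the rotation frequency.

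We finally compare these results with earlier work. Equation (\ref{edge}) extends the 2D tip law of Ref.~\cite{hk} to curved and twisted edges. Kinematic descriptions of a free edge \cite{mdz} and the ribbon model \cite{ehh} use related geometry but postulate their laws of motion. Steady twisted scroll waves have been calculated in the opposite limit of high excitability \cite{mb}. Equations (\ref{ab},\ref{cm}) replace, for large cores, the relation $\mathrm{Re}\,C_m=\alpha_\parallel$ proposed in Ref.~\cite{am} and found to fail in Ref.~\cite{hh1}. The threshold (\ref{thr}) lies beyond a branch point of $\sigma(k)$, so it cannot be reached by expanding the translation branch in powers of $k$, at any order. Likewise, an expansion to order $k^4$, which suits small tension \cite{buck}, would end the negative-tension band at $k^2=1/\alpha$, well short of Eq.~(\ref{kmax}).

We have made no numerical test, and the spectra of Refs.~\cite{hh1,hh2} are not close to the limit. On the large-core side of the meander line, Ref.~\cite{hh2} finds destabilized translation branches and stabilized meander branches, as Eq.~(\ref{cmth}) requires. For the entry $a=0.48$ of its Table~I, our threshold formula gives $C_m\simeq-1.4+4.7i$, against the computed $-3.7+1.1i$. Only the signs agree at that core size. The instability (\ref{thr}) shares with sproing a threshold twist and a secondary peak, but its helix has the opposite handedness and a much shorter pitch. We therefore do not claim to have derived the small-core sproing threshold. Equation (\ref{thr}) needs only $c$, $D$ and $\omega$, and could be tested in a weakly excitable medium with equal diffusion. A slight increase of $D_v$ in the same medium should reveal the instability of the rotation branch.

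\begin{thebibliography}{99}
\bibitem{keener} J. P. Keener, Physica D {\bf 31}, 269 (1988).
\bibitem{bhz} V. N. Biktashev, A. V. Holden, and H. Zhang, Phil. Trans. R. Soc. Lond. A {\bf 347}, 611 (1994).
\bibitem{am} I. Aranson and I. Mitkov, Phys. Rev. E {\bf 58}, 4556 (1998).
\bibitem{hlw} C. Henze, E. Lugosi, and A. T. Winfree, Can. J. Phys. {\bf 68}, 683 (1990).
\bibitem{hh1} H. Henry and V. Hakim, Phys. Rev. Lett. {\bf 85}, 5328 (2000); arXiv:nlin/0011030.
\bibitem{hh2} H. Henry and V. Hakim, Phys. Rev. E {\bf 65}, 046235 (2002); arXiv:cond-mat/0201467.
\bibitem{ehh} B. Echebarria, V. Hakim, and H. Henry, Phys. Rev. Lett. {\bf 96}, 098301 (2006); arXiv:nlin/0602009.
\bibitem{dv} H. Dierckx and H. Verschelde, Phys. Rev. E {\bf 88}, 062907 (2013); arXiv:1311.2782.
\bibitem{hk} V. Hakim and A. Karma, Phys. Rev. E {\bf 60}, 5073 (1999); arXiv:cond-mat/9903262.
\bibitem{zmm} V. S. Zykov, A. S. Mikhailov, and S. C. M\"uller, Phys. Rev. Lett. {\bf 81}, 2811 (1998).
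\bibitem{levin} B. Ya. Levin, {\it Distribution of Zeros of Entire Functions} (American Mathematical Society, Providence, 1980), Chap.~VII.
\bibitem{mdz} A. S. Mikhailov, V. A. Davydov, and V. S. Zykov, Physica D {\bf 70}, 1 (1994).
\bibitem{mb} D. Margerit and D. Barkley, Phys. Rev. Lett. {\bf 86}, 175 (2001).
\bibitem{buck} H. Dierckx, H. Verschelde, \"O. Selsil, and V. N. Biktashev, Phys. Rev. Lett. {\bf 109}, 174102 (2012); arXiv:1205.5243.
\end{thebibliography}
\end{document}
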